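# The spectrum of the Hilbert transform between multi-intervals: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Katsevich and Tovbis determined the spectral type of the Hilbert transform acting between two finite unions of intervals that may touch. Their proof continues the solution of a matrix Riemann–Hilbert problem to an infinite-sheeted Riemann surface. We prove their theorem in full from a change of variables and two estimates. No resolvent appears, and no theorem of scattering theory is quoted. The proof also shows that the eigenvalues are always square summable.

## 1. Introduction

A *multi-interval* is a nonempty finite union of disjoint closed intervals of positive, possibly infinite, length. Let $J,E\subset\mathbb R$ be multi-intervals with disjoint interiors. Define
$$
A:L^2(J)\to L^2(E),\quad (Af)(x)=\frac1\pi\int_J\frac{f(y)\,dy}{x-y},
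\qquad
K=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
$$
The operator $K$ is self-adjoint on $L^2(E)\oplus L^2(J)$. The points of $E\cap J$ are called *double points*. As in [BKT], $\infty$ also counts as a double point if both sets are unbounded. Let $n$ be the number of double points.

**Theorem 1** (Bertola–Katsevich–Tovbis [BKT, Theorem 2.1]).

1. The spectrum of $K$ lies in $[-1,1]$.
2. $K$ has absolutely continuous spectrum if and only if $n\ge1$. This spectrum is then $[-1,1]$, with multiplicity $n$.
3. The numbers $0,\pm1$ are not eigenvalues. $K$ is of trace class if and only if $n=0$. In that case the spectrum consists of eigenvalues and their accumulation point $0$.
4. The eigenvalues are symmetric about $0$, have finite multiplicities, and can accumulate only at $0$.
5. $K$ has no singular continuous spectrum.

**Previous work.** The case of two adjacent intervals was solved in [KT, BBKT1]. In [BKT], assertion 2 is deduced from that case, an explicit diagonalization by Bézout matrices when $E\cup J=\mathbb R$, and the Kato–Rosenblum theorem.

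Most of the work in [BKT] goes into assertions 4 and 5. The resolvent is expressed through a $2\times2$ Riemann–Hilbert problem. Its solution is continued meromorphically in the spectral parameter using local parametrices, with a separate construction at $\pm1$. The residues are then shown to have finite rank. I know of no other proof. The sequel [BBKT2] builds on this one to show that there are finitely many eigenvalues when $E\cup J$ is a bounded interval.

Related Hankel operators have been studied by Mourre's method [H] and by the limiting absorption principle [Y, PY]. The general statements in [Y, PY] allow embedded eigenvalues to accumulate at the edges of the continuous spectrum, whereas assertion 4 excludes accumulation at $\pm1$.

**What is new.** We give a short, self-contained proof of Theorem 1. It yields the following strengthening, which includes the square summability of the embedded eigenvalues.

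**Theorem 2.** $K$ is unitarily equivalent to $X\oplus D$, where $X$ is multiplication by $\lambda$ on $L^2(-1,1)^n$ and $D$ is a self-adjoint Hilbert–Schmidt operator. Either summand may be absent.

The proof has three steps.

- Cutting $E$ and $J$ into pieces gives $K=K_0+V$, where a cosine transform diagonalizes $K_0$ and $V$ has a smooth kernel (§3).
- One calculus inequality, uniform up to $\pm1$, bounds the sum of the squares of all eigenvalues (§4).
- One time-dependent argument gives assertions 2 and 5 together (§5).

The underlying ideas are classical. The first step adapts the Mellin diagonalization of Carleman's kernel $1/(x+y)$. The second is a division argument in the spirit of Agmon [A]. The third is the method of Cook [C] and Enss [E], which here reduces to Plancherel's identity.

We quote none of their results. We use only the spectral theorem, basic Fourier analysis, the identity theorem for holomorphic functions, and basic facts about compact operators. Inner products are linear in the first argument, and $\cong$ denotes unitary equivalence.

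## 2. The points $0$ and $\pm1$

**Lemma 3.** $\|K\|\le1$, $K\cong-K$, and $0,\pm1$ are not eigenvalues of $K$.

*Proof.* Let $H$ be the Hilbert transform on $L^2(\mathbb R)$, the unitary Fourier multiplier $-i\operatorname{sgn}\xi$. Extending functions by zero, we have $Af=(Hf)|_E$ and $A^*g=-(Hg)|_J$. Hence $\|K\|\le1$. Conjugation by $\operatorname{diag}(1,-1)$ turns $K$ into $-K$.

Suppose $Af=0$. The function $\Phi(z)=\frac1\pi\int_J f(y)(z-y)^{-1}dy$ is holomorphic on the connected set $\mathbb C\setminus J$. It vanishes on the interior of $E$, so $\Phi=0$. But $\Phi(x-i\eta)-\Phi(x+i\eta)$ is $2i$ times the Poisson integral of $f$, so $f=0$. In the same way $A^*$ is injective, and hence so is $K$.

Suppose $K(g,f)=\pm(g,f)$. The kernel of $K$ is real, so we may take $f$ and $g$ real. Since $A^*Af=f$, we have $\|Af\|=\|f\|=\|Hf\|$. Thus $Hf$ vanishes off $E$, and $f\cdot Hf=0$ almost everywhere.

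Put $F=f+iHf$. Then $F^2$ is real and integrable. The Fourier transform of $F$ is supported in $[0,\infty)$, and hence so is that of $F^2$. As $F^2$ is real, its Fourier transform also vanishes on $(0,\infty)$. So $F=0$, which gives $f=0$ and $g=\pm Af=0$. ∎

## 3. A normal form

Let $C$ be the operator on $L^2(0,1)$ with kernel
$$
\frac1\pi\Big(\frac1{x+y}+\frac1{1+xy}\Big).
$$
The unitary substitution $g\mapsto e^{-t/2}g(e^{-t})$ turns it into the operator on $L^2(0,\infty)$ with kernel $a(t-s)+a(t+s)$, where $a(t)=1/(2\pi\cosh(t/2))$. This is convolution with $a$, acting on even functions. The Fourier transform of $a$ is
$$
h(k)=\int_{\mathbb R} a(t)e^{-ikt}dt=\frac1{\cosh\pi k}.
$$
So the cosine transform diagonalizes $C$. In the variable $x$, it is the unitary map $M:L^2(0,1)\to L^2(0,\infty)$ given by
$$
(Mg)(k)=\sqrt{\frac2\pi}\int_0^1x^{-1/2}\cos(k\log x)\,g(x)\,dx,
\qquad\text{and}\qquad MCg=h\cdot Mg .
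$$

Put $w(x)=x^{-1/4}$. The functions $x^{-1/4}|\log x|^r$ lie in $L^2(0,1)$. So if $wg\in L^2$, we may differentiate under the integral sign and apply Cauchy–Schwarz. This gives $Mg\in C^2[0,\infty)$ and
$$
(Mg)'(0)=0,\qquad \sup_k|(Mg)^{(r)}(k)|\le c_0\|wg\|\quad(r=0,1,2),
\tag{1}
$$
with an absolute constant $c_0$.

**Lemma 4.** For some $N$, the operator $K$ is unitarily equivalent to $K_0+V$ on $\mathcal H=L^2(0,1)^N$, where
$$
K_0=\operatorname{diag}(\underbrace{C,\dots,C}_{n},\underbrace{-C,\dots,-C}_{n},0,\dots,0)
$$
and $V$ is self-adjoint with a matrix kernel that is smooth on $[0,1]^2$. In particular, $wV$ is Hilbert–Schmidt and $V$ is of trace class.

*Proof.* Choose $\delta,R>0$ so that distinct finite endpoints of $E$ and $J$ are more than $2\delta$ apart and all lie in $(-R+\delta,R-\delta)$. Cut $E$ and $J$ at $\pm R$, and at $p\pm\delta$ for each finite double point $p$. Parametrize each of the resulting $N$ closed pieces by a map $m$ on $(0,1)$:

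- use $m(x)=p\pm\delta x$ for the two pieces adjacent to a finite double point $p$;
- use $m(x)=\pm R/x$ for a half-line;
- use an affine map for every other piece.

The maps $f\mapsto|m'|^{1/2}f\circ m$ identify $L^2(E)\oplus L^2(J)$ unitarily with $\mathcal H$. The block of $A$ between a piece $m_1$ of $E$ and a piece $m_2$ of $J$ has kernel
$$
\frac{|m_1'(x)\,m_2'(y)|^{1/2}}{\pi\,(m_1(x)-m_2(y))}.
\tag{2}
$$
If the pieces meet at a finite double point, or are both half-lines, then (2) equals $\pm1/(\pi(x+y))$. This differs from the kernel of $\pm C$ by a function smooth on $[0,1]^2$. There are exactly $n$ such pairs, and no piece belongs to two of them.

In every other case (2) is itself smooth on $[0,1]^2$. This is clear for two disjoint bounded pieces. If exactly one piece is a half-line, say $m_1(x)=R/x$, then (2) is a constant divided by $R-x\,m_2(y)$. This denominator does not vanish, because $m_2(y)<R$ on $[0,1]$. The other cases with one half-line are symmetric.

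So, up to a smooth kernel, $K$ is the direct sum of a zero operator and $n$ blocks $\pm\left(\begin{smallmatrix}0&C\\C&0\end{smallmatrix}\right)$. A constant orthogonal change of basis in $\mathbb C^N$ turns this sum into $K_0$.

The operator $wV$ is Hilbert–Schmidt because $w\in L^2(0,1)$ and the kernel $v$ of $V$ is bounded. Finally,
$$
(Vf)(x)=(Vf)(0)+\int_0^x(V_1f)(s)\,ds,
$$
where $V_1$ has kernel $\partial_xv$. The first term has finite rank, and the second is a product of two Hilbert–Schmidt operators. So $V$ is of trace class. ∎

From now on we identify $K$ with $K_0+V$.

## 4. The eigenvalues

**Lemma 5.** There is an absolute constant $c$ such that, for all real $\lambda$ with $0<|\lambda|<1$ and all $u\in\mathcal H$,
$$
|\lambda|\,\|u\|\le c\,\|w(K_0-\lambda)u\|.
$$

*Proof.* It suffices to treat one component. So let $u\in L^2(0,1)$ and $g=(\varepsilon C-\lambda)u$, where $\varepsilon\in\{0,\pm1\}$. We may assume $wg\in L^2$.

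If $\varepsilon\lambda\le0$, then $|\varepsilon h-\lambda|\ge|\lambda|$, so $|\lambda|\|u\|\le\|g\|\le\|wg\|$. Otherwise, after changing signs, we may assume that $\varepsilon=1$ and $\lambda=h(\kappa)$ with $\kappa>0$. Put
$$
G=Mg=(h-\lambda)Mu,\qquad b=c_0\|wg\|.
$$
We must have $G(\kappa)=0$. Otherwise $|Mu(k)|\ge\mathrm{const}/|k-\kappa|$ near $\kappa$, contradicting $Mu\in L^2$.

For $k\ge0$, the bounds (1) and the identity $-h'/h=\pi\tanh\pi k$ give
$$
|G'(k)|\le b\min(k,1),\qquad \min(k,1)\,h(k)\le-h'(k)\le\pi h(k).
\tag{3}
$$

*The range $|k-\kappa|\le1$.* Here (3) gives $h(k)\ge e^{-\pi}\lambda$, and then $\lambda|G'|\le-e^\pi b\,h'$. Integrating between $\kappa$ and $k$, we get $\lambda|G(k)|\le e^\pi b\,|h(k)-\lambda|$. That is, $\lambda|Mu|\le e^\pi b$ almost everywhere in this range.

*The range $|k-\kappa|>1$.* Since $h$ decreases and $h(s+1)\le h(s)/2$ for $s\ge0$, we have $|h(k)-\lambda|\ge\lambda/2$. So $\lambda|Mu|\le2|G|$ in this range.

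Squaring and integrating over both ranges gives
$$
\lambda^2\|u\|^2\le2e^{2\pi}b^2+4\|g\|^2\le(2e^{2\pi}c_0^2+4)\|wg\|^2. \qquad ∎
$$

Let $\mathcal H_p$ be the closed span of the eigenvectors of $K$. Choose an orthonormal basis $(u_i)$ of $\mathcal H_p$ with $Ku_i=\lambda_iu_i$. By Lemma 3, $0<|\lambda_i|<1$. Since $(K_0-\lambda_i)u_i=-Vu_i$, Lemma 5 gives
$$
\sum_i\lambda_i^2\le c^2\sum_i\|wVu_i\|^2\le c^2\|wV\|_{\mathrm{HS}}^2<\infty .
\tag{4}
$$

## 5. The continuous spectrum

**Lemma 6.** The restriction of $K$ to $\mathcal H_p^\perp$ is unitarily equivalent to $X$.

*Proof.* If $n=0$, then $K=V$ is compact and $\mathcal H_p=\mathcal H$. So assume $n\ge1$.

Let $\mathcal H_1\subset\mathcal H$ consist of the first $2n$ components, and let $\Lambda=(-1,0)\cup(0,1)$. The function $h$ is a diffeomorphism of $(0,\infty)$ onto $(0,1)$. For $f=(f_1,\dots,f_N)\in\mathcal H$ and $1\le j\le n$, define $\Pi_jf\in L^2(\Lambda)$ by
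$$
(\Pi_jf)(h(k))=\frac{(Mf_j)(k)}{|h'(k)|^{1/2}},\qquad
(\Pi_jf)(-h(k))=\frac{(Mf_{n+j})(k)}{|h'(k)|^{1/2}} .
$$
Then $(\Pi_1,\dots,\Pi_n)$ maps $\mathcal H_1$ unitarily onto $L^2(\Lambda)^n$ and turns $K_0|_{\mathcal H_1}$ into $X$.

For real $\chi\in C_c^\infty(\Lambda)$ and $1\le j\le n$, put $\phi=\Pi_j^*\chi$ and $\phi_t=e^{-itK_0}\phi$. These vectors $\phi$ span a dense subspace of $\mathcal H_1$. For every $f\in\mathcal H$,
$$
\langle f,\phi_t\rangle=\int_\Lambda e^{it\lambda}\chi(\lambda)(\Pi_jf)(\lambda)\,d\lambda,
\tag{5}
$$
so Plancherel's identity gives
$$
\int_{\mathbb R}|\langle f,\phi_t\rangle|^2dt=2\pi\|\chi\,\Pi_jf\|^2.
\tag{6}
$$

*Step 1: $K$ contains a copy of $X$.* By (1) and the boundedness of $wV$, the functions $\chi\,\Pi_jVf$ with $\|f\|\le1$ are bounded in $C^2$. Apply (5) to $Vf$ and integrate by parts twice. This gives
$$
\|V\phi_t\|=\sup_{\|f\|\le1}|\langle Vf,\phi_t\rangle|=O\big((1+|t|)^{-2}\big).
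$$
Since $\frac d{dt}e^{itK}\phi_t=ie^{itK}V\phi_t$, the limits $\Omega_\pm\phi=\lim_{t\to\pm\infty}e^{itK}e^{-itK_0}\phi$ exist, and the error at time $t$ is $O((1+|t|)^{-1})$.

By density the limits exist on all of $\mathcal H_1$ and define isometries $\Omega_\pm:\mathcal H_1\to\mathcal H$. Shifting the time variable in the limit shows that
$$
e^{-itK}\Omega_\pm=\Omega_\pm e^{-itK_0}.
\tag{7}
$$
Hence $\operatorname{Ran}\Omega_+$ reduces $K$, and the part of $K$ in it is unitarily equivalent to $X$. As $X$ has no eigenvectors, $\operatorname{Ran}\Omega_+\subset\mathcal H_p^\perp$.

For $\pm t>0$ put $r_t=\phi_t-\Omega_\pm\phi_t$. By (7), $\|r_t\|=\|e^{itK}\phi_t-\Omega_\pm\phi\|=O((1+|t|)^{-1})$. Therefore
$$
\int_{\mathbb R}\|r_t\|^2dt<\infty .
\tag{8}
$$

It remains to show that a vector $g$ orthogonal to both $\mathcal H_p$ and $\operatorname{Ran}\Omega_+$ is zero. Put $g_s=e^{-isK}g$.

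*Step 2: $g_s\to0$ weakly along some sequence $s\to+\infty$.* This is Wiener's classical argument. For $f\in\mathcal H$, write $\langle g_s,f\rangle=\int e^{-is\lambda}d\mu(\lambda)$. The complex measure $\mu$ has no atoms, because $g\perp\mathcal H_p$. By Fubini's theorem and dominated convergence,
$$
\frac1T\int_0^T|\langle g_s,f\rangle|^2ds\longrightarrow(\mu\times\bar\mu)\{\lambda=\lambda'\}=0\qquad(T\to\infty).
$$
So for an orthonormal basis $(e_l)_{l\ge1}$ of $\mathcal H$, the averages of $\sum_l2^{-l}|\langle g_s,e_l\rangle|^2$ over $[0,T]$ tend to zero. This sum therefore tends to zero along some sequence $s\to+\infty$. Since $\|g_s\|=\|g\|$, the claim follows. All limits below are taken along this sequence.

*Step 3: $g=0$.* By (7), for $\pm t>0$ we have
$$
\langle g_s,\phi_t\rangle=\langle g_s,r_t\rangle+\langle\Omega_\pm^*g,\phi_{t-s}\rangle .
$$
Since $\Omega_+^*g=0$, identity (6) gives
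$$
\pi\|\chi\,\Pi_jg_s\|^2\le\int_{\mathbb R}|\langle g_s,r_t\rangle|^2dt+\int_{-\infty}^{-s}|\langle\Omega_-^*g,\phi_t\rangle|^2dt .
$$
The first integral tends to zero by Step 2, (8) and dominated convergence. The second tends to zero because it is the tail of an integral that converges by (6). Summing over $j$, and noting that $\chi(K_0)$ vanishes on $\mathcal H_1^\perp$, we get $\|\chi(K_0)g_s\|\to0$.

The operator $\chi(K)-\chi(K_0)$ is compact. Indeed, this holds for polynomials because $V$ is compact, and it extends to $\chi$ by uniform approximation. So Step 2 gives
$$
\|\chi(K)g\|=\|\chi(K)g_s\|\longrightarrow0 .
$$
Thus $\chi(K)g=0$ for all real $\chi\in C_c^\infty(\Lambda)$. Since $\|K\|\le1$, the spectral measure of $g$ is carried by $\{0,\pm1\}$. It has no atoms, so $g=0$. ∎

## 6. Proof of the theorems

Theorem 2 is Lemma 6 together with (4), with $D=K|_{\mathcal H_p}$.

Assertions 2 and 5 of Theorem 1 follow at once. Assertion 1 and the first sentence of assertion 3 are in Lemma 3. Assertion 4 follows from (4) and $K\cong-K$.

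If $n\ge1$, then $K$ contains a copy of $X$, so it is not compact and not of trace class. If $n=0$, then $K=V$ is of trace class. It is also self-adjoint and injective on an infinite-dimensional space. Its spectrum therefore consists of an infinite sequence of nonzero eigenvalues and their limit $0$. This completes assertion 3. ∎

## 7. Two complements

**The operators $A^*A$ and $AA^*$.** Since $A$ and $A^*$ are injective, the factor $W$ in the polar decomposition $A=W|A|$ is unitary. Hence $AA^*\cong A^*A$ and $K\cong|A|\oplus(-|A|)$. So $|A|$ is unitarily equivalent to the part of $K$ with spectrum in $(0,1]$.

Squaring, and substituting for $\lambda^2$, shows that $A^*A$ is equivalent to the direct sum of two operators: multiplication by $\lambda$ on $L^2(0,1)^n$, and a trace class operator whose eigenvalues lie in $(0,1)$. This gives the companion result [BKT, Theorem 2.4].

**There can be infinitely many embedded eigenvalues.** Take $E=[-3,-2]\cup[0,1]$ and $J=-E$, so that $n=1$. Reflection turns $A$ into the self-adjoint operator $B$ on $L^2(E)$ with kernel $1/(\pi(x+y))$. Hence $K\cong B\oplus(-B)$.

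The operator $B$ is a Hilbert–Schmidt perturbation of $0\oplus C\ge0$. By Weyl's theorem on the essential spectrum, its negative spectrum consists of isolated eigenvalues of finite multiplicity. For every nonzero $f\in L^2(-3,-2)$,
$$
\langle Bf,f\rangle=-\frac1\pi\int_0^\infty\Big|\int_{-3}^{-2}e^{tx}f(x)\,dx\Big|^2dt<0 .
$$
So $B$ has infinitely many negative eigenvalues. They are eigenvalues of $K$ embedded in its absolutely continuous spectrum $[-1,1]$.

Thus the accumulation at $0$ allowed by assertion 4 does occur when $n\ge1$, and the finiteness result of [BBKT2] does not extend to arbitrary $E\cup J$. Reflection symmetry was used in a similar way for the Neumann–Poincaré operator in [LS].
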